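\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Eam}{E_{\mathrm{am}}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}

\title[Homotopy invariance of $L^2$ torsion]
{Homotopy invariance of $L^2$ torsion beyond the determinant conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

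\begin{abstract}
We show that the $L^2$ torsion of a covering space of determinant class is a
homotopy invariant when the covering group lies in a class $\cC$ with the
following properties. It contains all amenable groups and all Farrell--Jones
groups. It is closed under arbitrary amalgamated products and HNN extensions,
under extensions with amenable kernel, and under extensions with
Farrell--Jones quotient. One may also multiply by any group satisfying the
determinant conjecture, and pass to limits. Earlier results require the
determinant conjecture or the Farrell--Jones conjecture for the covering group
itself. On $\cC$ the first is false and the second is open.
\end{abstract}

\maketitle

\section*{Introduction}

For a normal $\Gamma$-covering of determinant class, Carey, Farber and Mathai
\cite{CFM} defined the $L^2$ torsion as an element of the determinant line of
the reduced $L^2$ cohomology. This extended earlier definitions for $L^2$
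acyclic coverings, for which see \cite[Chapter 3]{Lu02}. The analytic and
combinatorial versions agree by \cite{BFKM}, \cite{CFM}. Under a homotopy
equivalence the torsion changes by a value of the homomorphism
$\Phi_\Gamma\colon Wh(\Gamma)\to\mathbb R^+$ given by the Fuglede--Kadison
determinant. L\"uck \cite{Lu94} showed that $\Phi_\Gamma$ is trivial for
residually finite groups. Mathai and Rothenberg \cite{MR} did so for amenable
groups, deduced homotopy invariance in both cases, and conjectured it for all
coverings of determinant class.

Two more general sufficient conditions have been found since; see
\cite[Theorem 2.4(1)]{KKL}. The first is the determinant conjecture for
$\Gamma$. After work of Clair \cite{Cl} and Schick \cite{Sch}, it was proved
for sofic groups by Elek and Szab\'o \cite{ES}, but it has recently been
disproved in general \cite{OAI}. The second is the $K$-theoretic
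Farrell--Jones conjecture for $\Z\Gamma$ \cite[Theorem 6.7(2)]{Lu18}. That
conjecture is open for amenable groups, and it is not known to pass to
amalgamated products, HNN extensions or group extensions.

In this paper we prove homotopy invariance for a class $\cC$ which contains
the amenable groups and the Farrell--Jones groups, and which is closed under
amalgamated products and HNN extensions along \emph{arbitrary} subgroups. It
is also closed under extensions with amenable kernel, extensions with
Farrell--Jones quotient, and relative hyperbolicity. The main result,
Theorem~\ref{main}, covers every group that embeds locally into products
$D\times G$, where $G\in\cC$ and $D$ satisfies the determinant conjecture. We
do not settle the conjecture of \cite{MR} for all groups. As in that
conjecture, determinant class is a hypothesis.

The proof does not compute $Wh(G)$. We enlarge the coefficients from $\Z$ to
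the integral ring of a hyperfinite equivalence relation on which $G$ acts by a
Bernoulli shift. This leaves determinants unchanged, and it has two effects.
First, it kills Waldhausen's Nil terms, so that every class in $K_1$ comes to
be assembled from amenable subgroups. Second, after passing to ultrapowers,
all amenable subgroups have the same $K$-theory, in a coherent way. This forces
the assembled classes to have determinant one.

The class $\cC$ is modelled on one used by Bartels and L\"uck \cite{BL} for
homotopy $K$-theory, where Nil terms do not occur. Other borrowed ideas are
credited where they are used. Section~3 contains applications, and shows that
the determinant conjecture fails in $\cC$.

\section{Preliminaries}

\subsection{Determinants}
Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$,
for instance a group von Neumann algebra $\cN\Gamma$. For $A\in M_n(\A)$ let
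$\mu_A$ be the spectral measure of $A^*A$ with respect to
$\operatorname{Tr}\otimes\tau$, and put
\[
\log\Det(A)=\frac12\int_{(0,\infty)}\log\lambda\,d\mu_A(\lambda).
\]
On invertible matrices this is the Fuglede--Kadison determinant, and it defines
a homomorphism $\Det\colon K_1(\A)\to\mathbb R^+$. We use two facts.
\begin{itemize}
\item[(D1)] $\Det(A)$ depends only on the moments of $\mu_A$. In particular it
is preserved by trace preserving $*$-homomorphisms.
\item[(D2)] Suppose that the $A_i$ are bounded in norm and that the moments of
$\mu_{A_i}$ converge to those of $\mu_A$, possibly along an ultrafilter. If
$\Det(A_i)\ge1$ for all $i$, then $\Det(A)\ge1$.
\end{itemize}
Fact (D2) is the approximation principle of \cite{Lu94}, \cite{Sch}. It holds
because $\log$, extended by the value $0$ at $0$, is upper semicontinuous.

A group $D$ satisfies the \emph{determinant conjecture} if $\Det(A)\ge1$ for
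all $n$ and all $A\in M_n(\Z D)$.

\subsection{$L^2$ torsion for covering spaces}
Let $f\colon M\to N$ be a homotopy equivalence of compact odd dimensional
manifolds. Let $\widehat N$ be a normal $\Gamma$-covering of $N$ and
$\widehat M$ its pullback. If one of them is of determinant class, so is the
other. The torsions $\phi_{\widehat M}$ and $\phi_{\widehat N}$ are then
defined, and $f$ identifies the determinant lines in which they lie. Let
$T(f)\in Wh(\Gamma)$ be the Whitehead torsion of $f$.

\begin{proposition}[{\cite[Proposition 2.1]{MR}}]\label{formula}
One has $\phi_{\widehat M}\otimes\phi_{\widehat N}^{-1}=\Phi_\Gamma(T(f))$.
\end{proposition}

The proof uses only cellular cochain complexes, so the formula also holds for
the combinatorial torsion of finite CW complexes.

\subsection{Assembly maps}
We write $K$ for the non-connective $K$-theory spectrum of a ring or a small
$\Z$-linear category. It is Morita invariant and commutes with directed
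colimits.

A \emph{$G$-ring} is a unital ring $R$ with an action of $G$. For a $G$-set
$S$, let $R*S$ be the category with object set $S$ whose morphisms $s\to s'$
are the elements $\sum r_gg$ of $R\rtimes G$ supported on $\{g:gs=s'\}$. The
functor $G/L\mapsto K(R*G/L)\simeq K(R\rtimes L)$ defines a spectrum valued
homology theory $H^G(Y;R)$ on $G$-CW complexes \cite{DL}, \cite{BR}. It
satisfies
\[
H^G(\pt;R)=K(R\rtimes G),\qquad H^G(G/L\times Y;R)\simeq H^L(Y;R).
\]
Let $C^G(Y;R)$ be the cofibre of the \emph{assembly map}
$H^G(Y;R)\to H^G(\pt;R)$. The Bass--Heller--Swan decomposition is natural on
the level of spectra \cite{LS}. Hence
\begin{equation}\label{bhs}
\pi_{n-1}C^G(Y;R)\ \text{ is a natural direct summand of }\
\pi_nC^G(Y;R[t^{\pm1}]).
\end{equation}

Let $E_\cF G$ be the classifying space of a family $\cF$ of subgroups. Then
$H^G(E_\cF G;R)$ is the homotopy colimit of the spectra $K(R*G/L)$ over the
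category of orbits $G/L$ with $L\in\cF$. For the family of amenable subgroups
we write $\Eam G$.

We say that $G$ \emph{satisfies FJ relative to $\cF$} if the $K$-theoretic
assembly map for $E_\cF G$ is an equivalence for all coefficients in additive
$G$-categories. In that case $C^G(E_\cF G;R)\simeq0$ for every $G$-ring $R$.
Moreover, for any homomorphism $\varphi\colon L\to G$, the group $L$ then
satisfies FJ relative to $\{L'\le L:\varphi(L')\in\cF\}$ \cite[\S4]{BR}. A
\emph{Farrell--Jones group} is one that satisfies FJ relative to its virtually
cyclic subgroups. Hyperbolic groups are examples \cite{BLR}.

For a ring $P$ and a groupoid $\cU$ there is an assembly map
\[
\mathbf A(\cU;P)=\operatorname*{hocolim}_{x\in\cU}K(P[\cU/x])
\longrightarrow K(P[\cU]),
\]
strictly natural in $\cU$. The slice groupoids $\cU/x$ are contractible, so
$\mathbf A(\cU;P)\simeq B\cU_+\wedge K(P)$. For a group $U$ this is the map
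$H^U(EU;P)\to K(PU)$, with $U$ acting trivially on $P$.

Actions on trees are taken without inversions. An oriented edge $z'$
\emph{follows} $z$ if it starts where $z$ ends and is not the reverse of $z$.
For a matrix $\nu$ over $R\rtimes G$ we write $\nu_{ij}=\sum_g\nu_{ij}(g)g$.

\begin{theorem}[Waldhausen \cite{W}]\label{wald}
Let $G$ act on a tree $T$ with one orbit of edges, and let $R$ be a $G$-ring.
Then $\pi_1C^G(T;R)$ is generated by the images of classes
$[1-\nu]\in K_1(R\rtimes G)$ of the following kind. The matrix
$\nu\in M_n(R\rtimes G)$ is nilpotent, and there are oriented edges
$z_1,\dots,z_n$ such that $\nu_{ij}(g)=0$ unless $gz_j$ follows $z_i$.
\end{theorem}

For the non-connective form of Waldhausen's theorem see \cite[\S10]{BL} or
\cite[Theorems 2 and 3]{V}. The translation from the usual statement is as
follows. The ring $R\rtimes G$ is an amalgamated product or a generalised
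Laurent extension along pure and free inclusions, and $H^G(T;R)$ is the
Mayer--Vietoris term. So $\pi_1C^G(T;R)$ is the group
$\widetilde{\mathrm{Nil}}_0$. As $z,z'$ run through the two orientations of a
fixed edge, the bimodules defining this group are the $R$-spans of
$\{g:gz'\text{ follows }z\}$. A Nil object becomes free after adding one with
zero structure map. It is then a matrix $\nu$ as above, and the splitting
sends it to $1-\nu$; compare \cite[1.8 and 1.11]{V}.

\subsection{Rings of equivalence relations}
Let $\cR$ be a countable measure preserving equivalence relation on a standard
probability space, with von Neumann algebra $\cN\cR$ and full group $[\cR]$. A
\emph{partial isomorphism} is a measurable bijection between two subsets whose
graph lies in $\cR$. It defines a partial isometry in $\cN\cR$. The $\Z$-span
of these partial isometries is a $*$-subring $\Z[\cR]$, which contains all
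indicator functions. A countable sum of partial isomorphisms with disjoint
domains and disjoint ranges is again a partial isomorphism, and so lies in
$\Z[\cR]$. If $\cR$ is ergodic, any two sets of equal measure are related by a
partial isomorphism.

Let $\cH$ be the relation on $\{0,1\}^{\mathbb N}$ of differing in finitely
many coordinates. The first $k$ coordinates give a subring
$M_{2^k}(\Z)\subset\Z[\cH]$, and every partial isomorphism of $\cH$ is a
$\|\cdot\|_2$-limit of partial permutation matrices in these subrings. By the
theorems of Dye \cite{Dy} and Ornstein--Weiss \cite{OW}, the orbit relation of
any ergodic measure preserving action of a countable amenable group on a
non-atomic standard probability space is isomorphic to $\cH$.

Let $G$ be countable and $Z$ a countable $G$-set. Give
$\Omega_Z=\{0,1\}^{Z\times\mathbb N}$ the uniform product measure $\mu$. Let
$\cT_Z$ be the relation on $\Omega_Z$ of differing in finitely many
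coordinates. It is ergodic and is normalised by $G$, so
\[
B_Z=\Z[\cT_Z]
\]
is a $G$-ring. There are evident maps of $G$-rings
$B_Z\otimes B_{Z'}\to B_{Z\sqcup Z'}$.

Fix a free ultrafilter $\omega$ on $\mathbb N$. In the tracial ultrapower
$(\cN\cR)^\omega$, let $\Z[\cR]^\omega$ be the subring represented by norm
bounded sequences in $\Z[\cR]$. Let $[\cR]^\omega$ be the group of unitaries
represented by sequences in $[\cR]$, regarded as a discrete group.

\section{Homotopy invariance}

By Proposition~\ref{formula}, we have to show that invertible matrices over
$\Z\Gamma$ have determinant one. We first describe the groups concerned.

\begin{definition}
Let $\cC$ be the smallest class of countable groups which contains the
countable amenable groups and has the following properties.
\begin{itemize}
\item[(C1)] It is closed under subgroups and under overgroups of finite index.
\item[(C2)] If $G$ acts on a tree with all vertex stabilisers in $\cC$, then
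$G\in\cC$.
\item[(C3)] If $G$ satisfies FJ relative to a family of subgroups belonging to
$\cC$, then $G\in\cC$.
\end{itemize}
\end{definition}

Property (C2) covers all amalgamated products, HNN extensions and ascending
unions. Property (C3) covers the Farrell--Jones groups. By \cite{Ba} it also
covers groups that are hyperbolic relative to subgroups in $\cC$.

\begin{proposition}\label{ext}
Let $1\to G'\to G\to Q\to1$ be an extension of countable groups. Then
$G\in\cC$ if $G'$ is amenable and $Q\in\cC$, or if $G'\in\cC$ and $Q$ is a
Farrell--Jones group.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be either the class of amenable groups or $\cC$. Consider the
groups $Q$ such that every countable group mapping to $Q$ with kernel in
$\mathcal K$ lies in $\cC$. Pulling back subgroups, trees and families shows
that this class satisfies (C1)--(C3). In the first case it contains the
amenable groups, hence all of $\cC$. In the second case it contains the
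trivial group. It therefore contains $\Z$ by (C2), the virtually cyclic groups
by (C1), and the Farrell--Jones groups by (C3).
\end{proof}

Our first main step concerns classes assembled from amenable subgroups. Fix a
group $D$ satisfying the determinant conjecture. Let $G$ be any countable group
and $Z$ a non-empty countable $G$-set. For $L\le G$ let $\cR_L$ be the relation
on $\Omega_Z$ generated by $\cT_Z$ and $L$. Put $R=\Z D\otimes B_Z$, with $G$
acting trivially on $\Z D$. The homomorphism
\begin{equation}\label{rep}
R\rtimes G\longrightarrow\cN\cR_G\vt\cN D
\end{equation}
defines a determinant on $K_1(R\rtimes G)$.

\begin{proposition}\label{vanish}
This determinant is trivial on the image of the assembly map
$\pi_1H^G(\Eam G;R)\to K_1(R\rtimes G)$.
\end{proposition}

The source of this map involves $K_0$ and the negative $K$-groups of the
amenable subgroups, so it is not enough to know the result on their $K_1$. We
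need four lemmas. For a relation $\cR$ consider the group ring
\[
\Lambda(\cR)=\Z[\cR]^\omega[D]\subset(\cN\cR)^\omega\vt\cN D .
\]

\begin{lemma}\label{one}
$\Det$ is trivial on $K_1(\Lambda(\cH))$.
\end{lemma}

\begin{proof}
A matrix over $M_{2^k}(\Z)[D]$ is a matrix over $\Z D$, with the trace
rescaled. So it has $\Det\ge1$. By (D2) the same holds over $\Z[\cH][D]$, and
by (D2) again over $\Lambda(\cH)$. Apply this to an invertible matrix and to
its inverse.
\end{proof}

The next lemma uses the idea of an approximately inner flip; compare
\cite{ER}.

\begin{lemma}\label{flip}
If $\cR\cong\cH$, then the inclusion $\Lambda(\cH)\to\Lambda(\cH\times\cR)$
induces isomorphisms on all $K$-groups.
\end{lemma}

\begin{proof}
Identify $\cR$ with $\cH$, and $\cH\times\cH$ with $\cH$ by interleaving
coordinates. The inclusion of the first factor becomes the endomorphism $\iota$
of $\cN\cH$ which moves coordinate $l$ to $2l$. Let $u_k\in[\cH]$ be a
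permutation of finitely many coordinates which moves $l$ to $2l$ for all
$l\le k$. Then $u_kau_k^*=\iota(a)$ for $a\in M_{2^k}(\mathbb C)$. Hence
$\|u_kau_k^*-\iota(a)\|_2\to0$ for every $a\in\cN\cH$.

Given finitely many bounded sequences $(a_i)$ in $\Z[\cH]$, choose $k(i)$ so
that
\[
\|u_{k(i)}a_iu_{k(i)}^*-\iota(a_i)\|_2<1/i
\]
for each of them. This shows that on any finitely generated subring of
$\Lambda(\cH)$, the map induced by $\iota$ is conjugation by a unit
$(u_{k(i)})$ of $\Lambda(\cH)$. Every $K$-theory class comes from such a
subring, and inner automorphisms act trivially. So $\iota$ induces the identity
on $K_*(\Lambda(\cH))$.
\end{proof}

\begin{lemma}\label{acyclic}
The group $[\cH]^\omega$ is acyclic, that is, it has the integral homology of
a point.
\end{lemma}

\begin{proof}
A group $U$ is \emph{binate} if for each finitely generated $F\le U$ there are
a homomorphism $\psi\colon F\to U$ and an element $u\in U$ such that
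$u\psi(h)u^{-1}=h\psi(h)$ for all $h\in F$. Binate groups are acyclic
\cite{Be}.

By Dye's theorem we may realise $\cH$ as the relation of differing in finitely
many coordinates on $\prod_{l\ge1}\{1,\dots,l\}$. Let $X_k$ be the product of
the first $k$ factors. The locally finite group
$S=\bigcup_k\operatorname{Sym}(X_k)$ is $\|\cdot\|_2$-dense in $[\cH]$. Thus
$[\cH]^\omega=S^{\mathbb N}/I$, where $I$ consists of the sequences whose
supports have measure tending to $0$ along $\omega$.

Let $F\le\operatorname{Sym}(X_k)$, and let $W\subset X_k$ be the set of points
moved by $F$. Choose $l>k$ divisible by $|F|$, and identify $\{1,\dots,l\}$
with the product of $F$ and a finite set. A point of the space now has
coordinates $y\in X_k$ and $s\in F$, among others. For $y\in W$ put
\[
\psi(h)(y,s)=(y,hs),\qquad u(y,s)=(sy,s),
\]
leaving the other coordinates unchanged. For $y\notin W$ let both maps be the
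identity. Then $\psi\colon F\to S$ is a homomorphism, $u\in S$, and
$u\psi(h)u^{-1}=h\psi(h)$.

Applying this in each coordinate shows that $S^{\mathbb N}$ is binate. The set
$W$ is the union of the supports of any generators of $F$, so the same
construction shows that $I$ is binate. By the Hochschild--Serre spectral
sequence, $S^{\mathbb N}/I$ is acyclic.
\end{proof}

The fourth lemma is an analogue for determinants of the $L^2$ index theorem.
The use of acyclic groups in its proof comes from Chatterji and Mislin
\cite{CM}, and the second half is Fell's absorption principle.

\begin{lemma}\label{index}
Let $\A_1,\A_2$ be tracial von Neumann algebras, $P\subset\A_1$ a unital
subring, and $U$ a group of unitaries of $\A_2$. Define
$\pi\colon PU\to\A_1\vt\A_2$ and $\epsilon\colon PU\to P$ by
$\pi(pu)=p\otimes u$ and $\epsilon(pu)=p$. If $y\in K_1(PU)$ lies in the image
of $\pi_1H^U(EU;P)$, then $\Det(\pi_*y)=\Det(\epsilon_*y)$.
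\end{lemma}

\begin{proof}
Write $\Det_U(y)$ for the determinant of $y$ in $\A_1\vt\cN U$. Embed $U$ in
an acyclic group $U'$ \cite{KT}. Then $K(P)\to H^{U'}(EU';P)$ is an
equivalence. So the image of $y$ in $K_1(PU')$ comes from an element of
$K_1(P)$, and applying the augmentation shows that this element is
$\epsilon_*y$. By (D1),
\begin{equation}\label{reg}
\Det_U(y)=\Det(\epsilon_*y).
\end{equation}

Now let $P'=\A_1\vt\A_2$, and define $\delta\colon PU\to P'U$ by
$\delta(pu)=(p\otimes u)u$. The same formula gives functors $P*S\to P'*S$,
natural in the $U$-set $S$. So $\delta_*y$ is again in the image of assembly,
and \eqref{reg} for $P'$ gives $\Det_U(\delta_*y)=\Det(\pi_*y)$. Finally,
$\delta$ extends to a trace preserving $*$-homomorphism on $\A_1U$. Hence
$\Det_U(\delta_*y)=\Det_U(y)$, and \eqref{reg} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanish}]
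We work in $\A=(\cN(\cH\times\cR_G))^\omega\vt\cN D$, which contains the target
of \eqref{rep}. Inside $\A$ put
\[
P=\Lambda(\cH),\qquad \Lambda_L=\Lambda(\cH\times\cR_L),\qquad
U_L=[\cR_L]^\omega .
\]
The ring $\Lambda_L$ contains $P$, $U_L$ and the image of $R$. The group $U_L$
contains the image of $L$ and commutes with $P$. Both $\Lambda_L$ and $U_L$
increase with $L$, and conjugation by $g\in G$ carries them to
$\Lambda_{gLg^{-1}}$ and $U_{gLg^{-1}}$.

For a transitive $G$-set $S$ define a $\Z$-linear category $\cL(S)$ and a
groupoid $\cU(S)$, both with object set $S$. The morphisms from $s$ to $gs$
are $g\Lambda_{G_s}$ and $gU_{G_s}$ respectively, and composition is
multiplication in $\A$. Both constructions are strictly functorial in $S$.
The evident functors give natural maps
\begin{equation}\label{zigzag}
K(R*S)\longrightarrow K(\cL(S))\longleftarrow K(P[\cU(S)])
\longleftarrow\mathbf A(\cU(S);P).
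\end{equation}
Forgetting objects maps each term to $K(\A)$, compatibly with \eqref{zigzag}
and with maps of orbits.

Suppose that $S=G/L$ with $L$ amenable. We claim that
$\mathbf A(\cU(S);P)\to K(\cL(S))$ is an equivalence. The relation $\cR_L$ is
the orbit relation of an ergodic action of the amenable group
$(\bigoplus_{Z\times\mathbb N}\Z/2)\rtimes L$, so $\cR_L\cong\cH$. By
Lemma~\ref{acyclic}, $B\cU(S)\simeq BU_L$ is acyclic. Hence the inclusion of
the base object induces an equivalence $K(P)\to\mathbf A(\cU(S);P)$. Its
composite with the map in question is
$K(P)\to K(\Lambda_L)\simeq K(\cL(S))$, which is an equivalence by
Lemma~\ref{flip}. This proves the claim.

Now take homotopy colimits in \eqref{zigzag} over the orbits with amenable
stabilisers. By the claim, the image in $K_1(\A)$ of any class in
$\pi_1H^G(\Eam G;R)$ is also the image of a class in
$\pi_1\operatorname{hocolim}_S\mathbf A(\cU(S);P)$. The functors
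$\cU(S)\to U_G$ show that the map from this last group factors through
\[
\pi_1H^{U_G}(EU_G;P)\longrightarrow K_1(PU_G)\longrightarrow K_1(\A).
\]
The subalgebras $\A_1=(\cN\cH)^\omega\vt\cN D$ and $\A_2=(\cN\cR_G)^\omega$ of
$\A$ commute, and $\tau(a_1a_2)=\tau(a_1)\tau(a_2)$ for $a_i\in\A_i$. So they
generate $\A_1\vt\A_2$. By Lemma~\ref{index}, the determinant of our class is
that of an element of $K_1(P)$. By Lemma~\ref{one} it equals $1$.
\end{proof}

The second main step shows that for $G\in\cC$ every class is assembled from
amenable subgroups, once $Z$ is large enough. The groups in this step are
countable.

\begin{definition}
A functor $F$ from $G$-rings to spectra is \emph{effaceable} if for every
$G$-ring $R$, every $n\le1$ and every $x\in\pi_nF(R)$ there is a countable
$G$-set $Z$ such that $x$ maps to zero in $\pi_nF(R\otimes B_Z)$.
\end{definition}

\begin{proposition}\label{efface}
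If $G\in\cC$, then $C^G(\Eam G;-)$ is effaceable.
\end{proposition}

The key point is to kill the classes of Theorem~\ref{wald}. Let $Z$ be a
countable $G$-set with an invariant strict partial order. Consider matrices
$x\in M_n(R\rtimes G)$ whose indices carry labels $z_1,\dots,z_n\in Z$. Let
$\tilde x$ be the matrix over $R$, indexed by $G\times\{1,\dots,n\}$, with
\[
\tilde x\bigl((h,i),(h',j)\bigr)=h\bigl(x_{ij}(h^{-1}h')\bigr).
\]
It has finitely many non-zero entries in each row and column, and
$x\mapsto\tilde x$ is an injective ring homomorphism. For $z,z'\in Z$ let
$x_{z,z'}$ be obtained from $\tilde x$ by replacing by zero all entries except
those with $hz_i=z$ and $h'z_j=z'$. Then
$(xx')_{z,z'}=\sum_{y}x_{z,y}x'_{y,z'}$.

Call $x$ \emph{$m$-admissible} if $x_{z,z'}=0$ unless $z<z'$, and
\[
x_{y_0,y_1}x_{y_1,y_2}\cdots x_{y_{m-1},y_m}=0
\quad\text{for all }y_0,\dots,y_m\in Z .
\]
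Such a matrix satisfies $x^m=0$, and it is $m'$-admissible for all $m'\ge m$.
A $1$-admissible matrix is zero.

\begin{lemma}\label{halve}
Let $\nu$ be a $2m$-admissible matrix over $R\rtimes G$. Then there is an
$m$-admissible matrix $\nu'$ over $(R\otimes B_Z)\rtimes G$ such that
$[1-\nu]=[1-\nu']$ in $K_1((R\otimes B_Z)\rtimes G)$.
\end{lemma}

\begin{proof}
This is an Eilenberg swindle in which the copies shrink geometrically in
measure. We may assume $\nu\ne0$.

A point $\xi\in\Omega_Z$ assigns a binary sequence $\xi(z,1),\xi(z,2),\dots$ to
each $z\in Z$. For $k\ge0$, let $\chi_k(z,z')\in B_Z$ be the indicator of the
event that the sequences of $z$ and $z'$ have the same first $k$ digits. Let
$\eta_k(z)$ be the indicator of $\xi(z,k+1)=1$. These depend equivariantly on
$z,z'$.

Let $W_k$ be the union of the supports of $\chi_k(z_i,gz_j)$ and
$\chi_k(g^{-1}z_i,z_j)$, over the finitely many $(i,j,g)$ with
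$\nu_{ij}(g)\ne0$. Then $\Omega_Z=W_0\supset W_1\supset\cdots$, and
\begin{equation}\label{support}
\chi_k(z_i,gz_j)\le1_{W_k}\cdot g(1_{W_k})\quad\text{whenever }\nu_{ij}(g)\ne0.
\end{equation}
For these triples $z_i<gz_j$, so $z_i\neq gz_j$. Hence
$\mu(W_k)=O(2^{-k})$. Choose an integer $d\ge\sum_k\mu(W_k)$. By ergodicity,
the sets $W_k$ can be mapped disjointly into $d$ copies of $\Omega_Z$ by
partial isomorphisms. This gives columns $v_k\in M_{d\times1}(B_Z)$ with
$v_k^*v_l=\delta_{kl}1_{W_k}$.

Let $\psi=(\psi_k(z,z'))$ be any equivariant family of indicator functions with
$\psi_k\le\chi_k$. Define an $n\times n$ matrix $\nu[\psi]$ of $d\times d$
blocks by
\[
\nu[\psi]_{ij}(g)=\nu_{ij}(g)\otimes
\sum_{k\ge0}v_k\,\psi_k(z_i,gz_j)\,g(v_k)^* .
\]
The summands have disjoint domains and disjoint ranges, so the sum lies in
$M_d(B_Z)$. All indices in the $i$th block receive the label $z_i$.

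Consider a product $\nu[\psi^1]_{y_0,y_1}\cdots\nu[\psi^r]_{y_{r-1},y_r}$. Its
block at $((h,i),(h',j))$ is the corresponding entry of
$\nu_{y_0,y_1}\cdots\nu_{y_{r-1},y_r}$, tensored with
\[
\sum_{k\ge0}h(v_k)\,\psi^1_k(y_0,y_1)\cdots\psi^r_k(y_{r-1},y_r)\,h'(v_k)^* .
\]
Indeed, an intermediate index $(h'',i'')$ contributes the factor
$h''(v_k^*v_l)=\delta_{kl}h''(1_{W_k})$, and this indicator is absorbed by
\eqref{support}. For $r\ge2m$ the product is therefore zero. Let $J$ be the
non-unital ring generated by all the $\nu[\psi]$. It follows that $J^{2m}=0$,
and that every element of $J^2$ is $m$-admissible.

Define $\alpha,\beta,b,c\in J$ by taking $\psi_k(z,z')$ to be, in turn,
\[
\chi_k,\qquad \chi_{k+1},\qquad
\eta_k(z)\,\chi_k\,(1-\eta_k(z')),\qquad
(1-\eta_k(z))\,\chi_k\,\eta_k(z').
\]
Then $\alpha=\beta+b+c$. We compute in $K_1$ using the identity
$[1-xy]=[1-yx]$. Let $e$ be the block diagonal idempotent with blocks
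$\sum_kv_k\eta_k(z_i)v_k^*$. Then $b=e\alpha(1-e)$ and $c=(1-e)\alpha e$, so
\[
[1+b]=[1+c]=0 .
\]
Next put $s=\sum_kv_{k+1}v_k^*\in M_d(B_Z)$, and let $s$ and $v_0$ act block
diagonally. We have $v_0^*v_0=1$ and $v_0^*s=0$. By \eqref{support} we also
have $s^*s\beta=\beta$ and $\alpha=v_0\nu v_0^*+s\beta s^*$. Thus
$1-\alpha=(1-v_0\nu v_0^*)(1-s\beta s^*)$, which gives
\[
[1-\alpha]=[1-\nu]+[1-\beta].
\]

Define $\nu'$ by
\[
1-\nu'=(1+b)(1-\alpha)(1+c)(1-\beta)^{-1}.
\]
Then $[1-\nu']=[1-\nu]$. Modulo $J^2$ we have
$\nu'\equiv\alpha-b-c-\beta=0$, so $\nu'$ is $m$-admissible.
\end{proof}

We record three formal properties of effaceable functors.
\begin{itemize}
\item[(E1)] Suspensions of effaceable functors are effaceable. If
$F'\to F\to F''$ is a cofibre sequence with $F'$ and $F''$ effaceable, then $F$
is effaceable. To see this, kill the image of a class in $F''$ with $B_Z$, lift
the result to $F'$, kill the lift with $B_{Z'}$, and map to $B_{Z\sqcup Z'}$.
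\item[(E2)] For $L\le G$, an effaceable functor on $L$-rings is effaceable as a
functor on $G$-rings. This is because an $L$-set $Z$ embeds in $G\times_LZ$.
\item[(E3)] Let $F(Y;R)$ be a $G$-homology theory in $Y$, natural in $R$. If
$F(G/L;-)$ is effaceable for every stabiliser $L$ of $Y$, so is $F(Y;-)$. This
follows from (E1), since every class comes from a subcomplex with finitely many
orbits of cells.
\end{itemize}

\begin{lemma}\label{exchange}
Let $X$ and $Y$ be $G$-CW complexes. Suppose that the following functors are
effaceable:
\begin{itemize}
\item[(i)] $C^G(Y;-)$;
\item[(ii)] $C^L(Y;-)$ for every stabiliser $L$ of $X$;
\item[(iii)] $C^L(X;-)$ for every stabiliser $L$ of $Y$.
\end{itemize}
Then $C^G(X;-)$ is effaceable.
\end{lemma}

\begin{proof}
Let $F_X$ and $F_Y$ be the cofibres of the maps from $H^G(X\times Y;-)$ to
$H^G(X;-)$ and to $H^G(Y;-)$. By (E2) and (E3), condition (ii) makes $F_X$
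effaceable and condition (iii) makes $F_Y$ effaceable. Now apply (E1) to the
cofibre sequences
\begin{gather*}
F_Y\to C^G(X\times Y;-)\to C^G(Y;-),\\
C^G(X\times Y;-)\to C^G(X;-)\to\Sigma F_X. \qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{tree}
If $G$ acts on a tree $T$, then $C^G(T;-)$ is effaceable.
\end{lemma}

\begin{proof}
A tree deformation retracts equivariantly onto any invariant subtree. In
particular $C^G(T;-)\simeq0$ if $G$ fixes a point.

Suppose that there is one orbit of edges. Let $Z$ be the set of oriented edges,
ordered by the transitive closure of ``is followed by''. Let $\nu$ be as in
Theorem~\ref{wald}, with $\nu^{m}=0$ and $m=2^r$. The product
$\nu_{y_0,y_1}\cdots\nu_{y_{m-1},y_m}$ vanishes unless $y_0,\dots,y_m$ is a
reduced path. Such a path is determined by $y_0$ and $y_m$, so in that case the
product equals $(\nu^m)_{y_0,y_m}=0$. Thus $\nu$ is $2^r$-admissible. Applying
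Lemma~\ref{halve} $r$ times kills $[1-\nu]$ over $R\otimes B_Z^{\otimes r}$,
and hence over $R\otimes B_{Z\times\{1,\dots,r\}}$. This settles degree $1$,
and \eqref{bhs} settles the lower degrees.

For finitely many orbits of edges we use induction on their number. Let $T'$ be
obtained by collapsing all edges outside one orbit. Apply
Lemma~\ref{exchange} with $X=T$ and $Y=T'$. Condition (i) has just been proved.
Condition (ii) holds because stabilisers of $T$ fix points of $T'$. For (iii),
an edge stabiliser of $T'$ fixes a point of $T$. A vertex stabiliser of $T'$
preserves the corresponding collapsed subtree of $T$, and acts on it with fewer
orbits of edges.

In general, $K$-theory commutes with directed colimits, so every class in
$\pi_nC^G(T;R)$ comes from $\pi_nC^L(T;R)$ for some finitely generated $L\le G$
(compare \cite[\S3]{BL}). The group $L$ has an invariant subtree with finitely
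many orbits of edges, and we conclude by (E2).
\end{proof}

\begin{lemma}\label{finite}
Let $G\to Q$ be a homomorphism to a finite group, and let $G$ act on $EQ$
through it. Then $C^G(EQ;-)$ is effaceable.
\end{lemma}

\begin{proof}
Almost surely the sequences $\xi(q,\cdot)$, $q\in Q$, are distinct. Sending
$1_q$ to the indicator of the event that $\xi(q,\cdot)$ is lexicographically
the largest defines a map of $G$-rings $\Z^Q\to B_Q$. So it suffices to show
that $C^G(EQ;R\otimes\Z^Q)\simeq0$.

For a $G$-set $S$, the assignment $(s,q)\mapsto(s,1_q)$ gives a fully faithful
functor from $R*(S\times Q)$ to the idempotent completion of
$(R\otimes\Z^Q)*S$. It is natural in $S$, and it is a Morita equivalence since
$\sum_q1_q=1$. Hence $H^G(Y;R\otimes\Z^Q)\simeq H^G(Y\times Q;R)$, naturally in
$Y$. The projection $EQ\times Q\to Q$ is an equivariant homotopy equivalence,
and the lemma follows.
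\end{proof}

\begin{proof}[Proof of Proposition~\ref{efface}]
Let $\cC'$ be the class of countable groups $G$ such that $C^L(\Eam L;-)$ is
effaceable for every $L\le G$. It contains the amenable groups and is closed
under subgroups.

Suppose that $G$ has a $G$-CW complex $Y$ with stabilisers in $\cC'$, such that
$C^L(Y;-)$ is effaceable for all $L\le G$. Then $G\in\cC'$. Indeed, $\Eam G$
restricts to a model for $\Eam L$, so Lemma~\ref{exchange} applies to every
subgroup of $G$, with $X=\Eam G$.

If $G$ has a subgroup of finite index in $\cC'$, pass to its normal core $G'$,
take $Y=E(G/G')$, and use Lemma~\ref{finite}. For (C2), take $Y$ to be the tree
and use Lemma~\ref{tree}. For (C3), take $Y=E_\cF G$, for which
$C^L(Y;-)\simeq0$ for all $L\le G$. Thus $\cC'$ satisfies (C1)--(C3), and so it
contains $\cC$.
\end{proof}

A group $\Gamma$ \emph{embeds locally} into a class of groups if every finite
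subset $F\subset\Gamma$ has an injection $\theta$ into a group of the class
with $\theta(gh)=\theta(g)\theta(h)$ whenever $g,h,gh\in F$. Subgroups of
groups in the class, and limits of such in the space of marked groups, have
this property. Propositions \ref{vanish} and \ref{efface} now give our main
result.

\begin{theorem}\label{main}
Suppose that $\Gamma$ embeds locally into the class of products $D\times G$,
where $D$ satisfies the determinant conjecture and $G\in\cC$. Then
$\Phi_\Gamma\colon Wh(\Gamma)\to\mathbb R^+$ is trivial.

Consequently, if $f\colon M\to N$ is a homotopy equivalence of compact odd
dimensional manifolds, and $\widehat M,\widehat N$ are corresponding normal
$\Gamma$-coverings of determinant class, then
\[
\phi_{\widehat M}=\phi_{\widehat N}\in\det\bar H^\bullet_{(2)}(\widehat M).
\]
The same holds for the combinatorial torsion of finite CW complexes.
\end{theorem}

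\begin{proof}
First let $\Gamma=D\times G$ and $x\in K_1(\Z\Gamma)=K_1(\Z D\rtimes G)$. By
Proposition~\ref{efface} there is a countable $G$-set $Z$ such that $x$ maps to
zero in $\pi_1C^G(\Eam G;R)$, where $R=\Z D\otimes B_Z$. We may enlarge $Z$ so
that it contains a free orbit. The image of $x$ in $K_1(R\rtimes G)$ lies in
the image of assembly, so it has determinant $1$ by Proposition~\ref{vanish}.
Each $g\ne1$ moves infinitely many coordinates of $\Omega_Z$, and therefore
fixes only a null set. Hence \eqref{rep} restricts to a trace preserving
$*$-homomorphism on $\Z\Gamma$. By (D1), $\Det(x)=1$.

In general, let $A\in GL_n(\Z\Gamma)$. Choose a finite symmetric set $S\ni1$
containing the supports of $A$ and $A^{-1}$. Let $\theta_k$ be a local
embedding of $S^{2k}$ into a group $D_k\times G_k$ as above. Then
$A_k=\theta_k(A)$ is invertible, with inverse $\theta_k(A^{-1})$. So
$\Det(A_k)=1$. The norm of $A_k$ is at most the sum of the absolute values of
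the coefficients of $A$, and the first $k$ moments of $\mu_{A_k}$ agree with
those of $\mu_A$. By (D2), $\Det(A)\ge1$. The same applies to $A^{-1}$, so
$\Det(A)=1$.

The statement about torsion follows from Proposition~\ref{formula}.
\end{proof}

\section{Applications}

\subsection{$L^2$ torsion for discrete groups}
Any two finite models of $B\Gamma$ are related by a homotopy equivalence
inducing the identity on $\Gamma$, and determinant class is a homotopy
invariant. So Theorem~\ref{main} extends the definition given in
\cite[\S3.1]{MR}.

\begin{proposition}
Let $\Gamma$ be as in Theorem~\ref{main}. Suppose that $B\Gamma$ has a finite
model whose universal covering $E\Gamma$ is of determinant class. Then
$\phi_{E\Gamma}\in\det\bar H^\bullet_{(2)}(\Gamma)$ does not depend on the
choice of finite model.
\end{proposition}

\subsection{Hyperbolic volume}
In the next application determinant class is automatic. We write $\rho^{(2)}$
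for the additive $L^2$ torsion of an $L^2$ acyclic universal covering,
normalised as in \cite{Lu02}.

\begin{proposition}
Let $M$ be a closed hyperbolic $3$-manifold, and $Y$ a connected finite CW
complex with $\pi_1Y\in\cC$. If $X$ is any finite CW complex homotopy
equivalent to $M\times Y$, then $\widetilde X$ is $L^2$ acyclic and of
determinant class, and
\[
-6\pi\,\rho^{(2)}(\widetilde X)=\chi(Y)\operatorname{vol}(M).
\]
\end{proposition}

\begin{proof}
For $X=M\times Y$ this follows from the product formula and the computation for
hyperbolic manifolds \cite[Theorem 2.4]{KKL}. The group $\pi_1M$ is hyperbolic,
so $\pi_1M\times\pi_1Y\in\cC$ by Proposition~\ref{ext}. Now apply
Theorem~\ref{main}.
\end{proof}

\subsection{Groups that violate the determinant conjecture}
The failure of the determinant conjecture was discovered in \cite{OAI}. We
check that it occurs inside $\cC$, so that Theorem~\ref{main} cannot be deduced
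from that conjecture. We use the following result from the recent preprint
\cite[Theorem C]{LM}: there is a hyperbolic group $H$ with elements
$a,b\in\mathbb F_3H$ such that $ab=1\ne ba$. Nothing above depends on it.

\begin{proposition}
The restricted wreath product $G=\Z/2\wr H$ lies in $\cC$ and does not satisfy
the determinant conjecture.
\end{proposition}

\begin{proof}
We have $G\in\cC$ by Proposition~\ref{ext}. The element $q=1-ba$ is a non-zero
idempotent with $aq=qb=0$. Choose $q'=\pm h^{-1}q$, with $h\in H$, whose
coefficient at the identity is $1$. Let $F$ be its support and $m=2^{|F|}$. Let
$s_g$, $g\in H$, be the generators of the copies of $\Z/2$, and put
\[
p=\frac1m(1-s_1)\prod_{g\in F\setminus\{1\}}(1+s_g)\in\Z[\tfrac12]G .
\]
This is a projection of trace $1/m$, and $pgp=0$ for $g\in F\setminus\{1\}$.
So $pq'p=p$ over $\mathbb F_3G$. The column $x=(a,\;pq')^t$ and the row
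$y=(b,\;qp)$ therefore satisfy $xy=E$, where $E=\diag(1,p)$.

Choose $k$ with $3^k>m^2$. Lift $x$ and $y$ to $(\Z/3^k)G$, keeping $x=Ex$ and
$y=yE$. Then $xy-E$ is nilpotent, so we can correct $y$ to get $xy=E$ again.
Choose lifts $\tilde x,\tilde y$ over $\Z G$, and put $E'=\diag(1,mp)$,
$X=E'\tilde x$ and $Y=\tilde yE'$. These matrices are integral, and
$XY\equiv E'^2$ modulo $3^k$. Hence
\[
A=\begin{pmatrix}3^k&Y\\ X&3^{-k}(XY-E'^2)\end{pmatrix}\in M_3(\Z G).
\]
The matrix $A$ lies in the corner cut out by the projection $\diag(1,1,p)$. Its
Schur complement is $-3^{-k}\diag(1,m^2p)$, so $A$ is invertible in that
corner, and
\[
\Det(A)=3^k\cdot3^{-k}\cdot(3^{-k}m^2)^{1/m}<1. \qedhere
\]
\end{proof}

The determinant conjecture then fails for every group containing $G$. Such
groups include all HNN extensions of $G$, all amalgamated products of $G$ with
groups in $\cC$, and the wreath products $L\wr H$ with $L$ countable, amenable
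and containing an involution. The Farrell--Jones conjecture is not known for
these families in general. All of them lie in $\cC$, so Theorem~\ref{main}
applies to them.

\end{document}
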